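\documentclass[pre,twocolumn,aps,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Crystals and liquids at solid walls: Interfacial free energies
from the mean force in a single equilibrium state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanical route to the wall-crystal and wall-liquid interfacial free
energies of a Lennard-Jones (LJ) system is derived for flat and for
structured walls. For a crystal the pressure anisotropy yields the
interfacial stress, and the free energy is therefore computed from a
sequence of intermediate states. We show that one equilibrium state is
sufficient. The wall is inserted in a strip, and the edge of the strip
is tilted with respect to the lattice rows. The mean force per unit
length on this edge is then twice the interfacial free energy. The
error is proved to be at most inversely proportional to the length of
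the edge, apart from a term that vanishes exponentially with the
distance between the two edges. A related single-state average removes
the first error altogether. We also bound the variance of the force and
give an error estimate that involves no correlation length. The proofs
hold at any temperature, even if the switching path crosses a phase
transition. They also cover the crystal-liquid interface, so that the
contact angle follows from three mean forces. The work is analytical,
and no simulations are reported.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Whether a melt freezes in the bulk or at the walls of its container is
largely decided by three interfacial free energies: those of the
wall-liquid, wall-crystal and crystal-liquid interfaces, denoted by
$\gamma_{\rm wl}$, $\gamma_{\rm wc}$ and $\gamma_{\rm cl}$. Much of
what is known about them comes from molecular simulation
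\cite{review}. For a Lennard-Jones (LJ) system, Benjamin and Horbach
\cite{bh13} compared four techniques, namely the pressure anisotropy
(PA), thermodynamic integration (TI), non-equilibrium work with the
Bennett acceptance ratio (BAR), and Gibbs-Cahn (GC) integration. All
four gave $\gamma_{\rm wl}$ at a flat wall, but only TI and BAR gave
$\gamma_{\rm wc}$.

Of these techniques, only the PA method \cite{kirkwood49} expresses the
result as an average in one equilibrium state. It measures the work of
stretching the interface. In a crystal, stretching changes the lattice
spacing, and one obtains the interfacial stress instead of the free
energy \cite{shuttleworth50}. The resulting lack of a mechanical route
is identified in a recent review as the main complication in the
simulation of solid interfaces \cite{review} (see also
Ref.~\cite{dipasquale26}). Capillary fluctuations can be analyzed in a
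single state \cite{hoyt01}, but they require a rough interface and do
not give $\gamma_{\rm wc}$.

The direct methods therefore follow a path of states. This holds for
the gradual insertion of a wall \cite{heni99,bh12}, for cleaving
\cite{broughton86,davidchack03}, and for the more recent mold
\cite{espinosa14} and Einstein crystal \cite{yeandel22,demchuk26}
schemes. In TI the path has to be discretized and checked for
hysteresis. Work methods traverse it in a finite time and were found to
offer no gain in efficiency \cite{bh13}. The GC method
\cite{laird09,laird10} integrates along a line of thermodynamic states
and needs a reference value.

A different possibility is suggested by fracture mechanics. The force
that holds a crack front in equilibrium is twice the surface free
energy per unit length \cite{griffith21}, because an advancing front
creates new surface. Similarly, the interfacial tensions of a fluid
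have been extracted from the forces on a smooth Wilhelmy plate in one
simulation \cite{imaizumi20}. In a crystal, however, the force
oscillates with the position of the front. This is the lattice trapping
of Thomson, Hsieh and Rana \cite{thomson71}.

Two further ideas are close to the present work. In Hamiltonian
adaptive resolution simulations the switching parameter depends on
position \cite{potestio13}, which has been used to compute bulk
chemical potentials and free energies of liquids and solids
\cite{heidari18a,heidari18b}. Moreover, a free energy can be reduced to
the cost of adding one lattice site, as in the screw construction of
Kramers and Wannier \cite{kramers41}. Gamarnik and Katz
\cite{gamarnik09} and Michelen and Perkins \cite{michelen22} have
obtained local representations of bulk and surface pressures of this
kind. These rest on strong spatial mixing, a property that has not been
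established for a LJ system near freezing.

In this work, we combine a position-dependent switching parameter with
a tilted front to obtain what we call the edge force (EF) method. The
wall is present only in a strip. The box is oriented such that all
surface cells along an edge of the strip are at different stages of the
transformation from bulk to wall. We prove that this removes lattice
trapping and that the mean force converges to the value defined by an
exact TI. To our knowledge, this is the first expression for
$\gamma_{\rm wc}$ as a mean force in one equilibrium state with a
controlled error. It applies equally to $\gamma_{\rm wl}$ and
$\gamma_{\rm cl}$, and thus determines the contact angle
$\theta_{\rm c}$ in Young's equation,
\begin{equation}
\gamma_{\rm cl}\cos\theta_{\rm c}=\gamma_{\rm wl}-\gamma_{\rm wc}.
\label{eq:young}
\end{equation}

The model is specified in Sec.~\ref{sec_mp}. In Sec.~\ref{sec_calc} we
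state and derive the EF relations. They are applied to flat and
structured walls in Sec.~\ref{sec_res}, and their limitations are
discussed in Sec.~\ref{sec_conc}.

\section{Model Potential}
\label{sec_mp}

The particles interact via a truncated LJ potential $u(r)$, such as the
Broughton-Gilmer form \cite{broughton86} used in Ref.~\cite{bh13}. We
only need that $u$ has a finite range, is bounded away from $r=0$, and
diverges as $r^{-12}$ for $r\to0$. Its length and energy scales are
$\sigma$ and $\epsilon$, and $\beta=1/(k_BT)$. A wall is an external
potential $v({\bf r})$ of finite range that is bounded from below.
Examples are the flat and structured Weeks-Chandler-Andersen walls of
Ref.~\cite{bh13}.

The periodic box of size $L_x\times L_y\times L_z$ is large compared to
the range of the potentials. It is tiled with congruent convex cells,
arranged in layers normal to $z$. For the liquid all cells are
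\emph{open}: they hold any number of particles at a fugacity $\zeta$.
This is the grand canonical ensemble, and the cells only serve for
bookkeeping. For the crystal they are the Wigner-Seitz cells of the
lattice and are \emph{singly occupied} \cite{hoover68}. The number of
lattice sites is then fixed, which is the situation where stress and
free energy differ. The type of cell may also change from layer to
layer, so that the layers next to the wall can be left unconstrained.

The wall is inserted between two adjacent layers, at a surface that we
call the cut. We write the potential energy as
$U=\sum_\alpha U_\alpha$, where $\alpha$ runs over particles and pairs,
and define $q_\alpha=\exp(-\beta U_\alpha/2)$. Then
\begin{equation}
Z=\int d\Gamma\,\prod_\alpha q_\alpha^2,\qquad F=-k_BT\ln Z .
\label{eq:Z}
\end{equation}
Here, $\int d\Gamma$ is a product of integrals $\int d\Gamma_c$ over
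the contents of the cells $c$. Each is $\int_c d{\bf r}$ for a singly
occupied cell and $\sum_n(\zeta^n/n!)\int_{c^n}d{\bf r}^n$ for an open
cell.

A parameter $\lambda$ connects the bulk ($\lambda=0$) to the state in
which the wall is present and particles do not interact across the cut
($\lambda=1$). One possible path is
\begin{align}
q_i&=1-g_1(\lambda)+g_1(\lambda)\,e^{-\beta v({\bf r}_i)/2},
\nonumber\\
q_{ij}&=g_2(\lambda)+[1-g_2(\lambda)]\,e^{-\beta u(r_{ij})/2},
\label{eq:path}
\end{align}
where the second line applies to pairs across the cut. The smooth
functions $g_1$ and $g_2$ increase from 0 to 1. As in Ref.~\cite{bh12},
one would raise the wall before removing the cross interactions. The
derivations hold for any path with the following properties.

(i) Each cell interacts with at most $\nu$ others. The $x$ coordinates
of two points in the same cell or in interacting cells differ by less
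than $r_0$. Only a fixed number of layers carry factors that depend on
$\lambda$.

(ii) Particles in the same cell interact via $u$. All other factors are
twice continuously differentiable in $\lambda$. These factors and their
first two derivatives are bounded in modulus by a constant $Q>1$. Pair
factors are positive almost everywhere.

(iii) Each singly occupied cell contains a ball of fixed radius. When
its particle is in this ball, all factors that involve the particle are
at least $1/Q$.

(iv) At constant $\lambda$ the model is invariant under a lattice of
translations in the $xy$ plane, with a primitive cell of area $a$. The
vectors $(L_x,0)$ and $(0,L_y)$ belong to this lattice.

The path (\ref{eq:path}) satisfies (i) and (ii) in spite of the
singularities of $u$ and $v$. It satisfies (iii) if $v$ is bounded near
the lattice sites, since a small ball around a site has a positive
distance from all other cells. Property (iv) is discussed in
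Sec.~\ref{sec_res}.

\section{Methods}
\label{sec_calc}

Let $F_0$ and $F_1$ be the free energies at $\lambda=0$ and
$\lambda=1$. The TI and BAR methods estimate
\begin{equation}
\gamma_{\rm TI}=\frac{F_1-F_0}{2L_xL_y}.
\label{eq:gti}
\end{equation}
We denote its limit for $L_x\to\infty$ at fixed $L_y$ and $L_z$ by
$\gamma$; the existence of the limit is shown below.
Equation~(\ref{eq:gti}) places the dividing surface at the cut. To
avoid compressing the crystal, each face of the wall can be set back
from the cut by a distance $z_0$. One then adds $Pz_0$, with $P$ the
bulk pressure, to refer $\gamma$ to the surface of the wall.

\subsection{$\gamma$ from the edge force}
\label{sec_ef}

Let $S(t)$ be a twice continuously differentiable function that
increases from $S=0$ for $t\le0$ to $S=1$ for $t\ge1$. For
$0\le w=X-X_0\le L_x$ we define the profile
\begin{equation}
\lambda(x)=S\!\left(\frac{X-x}{\ell}\right)
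          -S\!\left(\frac{X_0-x}{\ell}\right),
\label{eq:profile}
\end{equation}
summed over the periodic images of $x$, with
$\sigma/2\le\ell<L_x$. It describes a strip of wall of width $w$,
bounded by two ramps of width $\ell$. For $w=0$ and $w=L_x$ one has
$\lambda\equiv0$ and $\lambda\equiv1$, respectively. Each $U_\alpha$ is
evaluated at $\lambda(x_\alpha)$, where $x_\alpha$ is the $x$
coordinate of the particle or of the midpoint of the pair.

In the following, a prime on $U$, $q$, $Z$ or $F$ denotes the
derivative with respect to $X$ at fixed $X_0$. The total lateral force
that the gradient of $\lambda$ in the ramp at $X$ exerts on the
particles is
\begin{equation}
\Phi=U'=\frac1\ell\sum_\alpha
\dot S\!\left(\frac{X-x_\alpha}{\ell}\right)
\frac{\partial U_\alpha}{\partial\lambda},
\label{eq:phi}
\end{equation}
with $\dot S=dS/dt$. The EF estimate is the equilibrium average
\begin{equation}
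\gamma_{\rm EF}=\frac{\langle\Phi\rangle}{2L_y}
\label{eq:gef}
\end{equation}
at one fixed position of the strip.

The orientation of the edge enters through a single length. The $x$
components of the lattice vectors are the multiples of a spacing
$\delta$, the distance between lattice rows parallel to $y$. If
$(0,L_y)$ is $p$ times a primitive lattice vector, each row holds $p$
sites and $\delta=pa/L_y$. In the usual boxes $p$ is proportional to
$L_y$, and $\delta$ is of order $\sigma$. We call the edge
\emph{tilted} if $p=1$, so that
\begin{equation}
\delta=a/L_y .
\label{eq:delta}
\end{equation}

Our main result is that, for any $L_y$, $L_z$, $\ell$ and $X$,
\begin{equation}
|\gamma_{\rm EF}-\gamma|\le\frac{\kappa\,\delta}{4\ell}
+O(e^{-R/\xi}),
\label{eq:main}
\end{equation}
where $R=\min(w,L_x-w)$ is the distance between the edges. The constant
$\kappa$ depends on the model, on $T$ and $\zeta$, and on $S$, but not
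on the box, the ramp width or the edge positions. The same holds for
all constants denoted by $C$. In contrast, the length $\xi<\infty$ and
the prefactor of the exponential may depend on $L_y$, $L_z$ and $\ell$.

For a tilted edge the first term in Eq.~(\ref{eq:main}) is
$\kappa a/(4\ell L_y)$. It vanishes for a long edge even if the ramp is
only one particle diameter wide. If the potentials are finite almost
everywhere, this term can be eliminated. For a tilted edge,
\begin{equation}
\gamma=-\frac{k_BT}{2a}\ln\left\langle
e^{-\beta[U(X+\delta)-U(X)]}\right\rangle+O(e^{-R/\xi}),
\label{eq:exact}
\end{equation}
where the average refers to the same state as in Eq.~(\ref{eq:gef}).
The virtual displacement by $\delta$ converts one surface cell. Its
free energy cost $2a\gamma$ does not grow with the interfacial area,
unlike the work in the non-equilibrium methods of Ref.~\cite{bh13}.

The force is also self-averaging. Averaged over one period $\delta$ of
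$X$, its variance obeys
\begin{equation}
\overline{{\rm Var}\!\left(\frac{\Phi}{2L_y}\right)}
\le\frac{\kappa\,k_BT}{4\ell L_y}+O(e^{-R/\xi}).
\label{eq:var}
\end{equation}
The first term does not increase with the thickness $L_z$.

The length $\xi$ may be very large, for example when two surface phases
coexist. We therefore also prove a bound in which it does not appear.
For $w=L_x/2$ and $L_z\le\ell\le L_x/4$,
\begin{equation}
|\gamma_{\rm EF}-\gamma_{\rm TI}|\le C\sqrt{L_z/\ell}
\label{eq:wide}
\end{equation}
for all $L_y$ and any orientation of the edge.

\subsection{Bounds on local quantities}
\label{sec_bounds}

We first show that deleting a cell costs a bounded free energy and that
$F''$ is bounded from above. The argument uses superstability in the
sense of Ruelle \cite{ruelle70} and a moment estimate of the type
introduced by Dobrushin \cite{dobrushin70}.

Consider $n$ particles in a cell, and cover the cell with $Ck^3$ cubes
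of side $\sigma/k$. At least $[n^2/(Ck^3)-n]/2$ pairs share a cube. For
large $k$ each of them has an energy of at least a constant times
$k^{12}$, while the energy of any other pair is bounded from below.
Hence, for every $K$ there is a $B$ such that the pair energy inside
the cell satisfies
\begin{equation}
\beta U_c\ge Kn^2-Bn .
\label{eq:super}
\end{equation}
The squared factors between two cells with $n_1$ and $n_2$ particles
contribute at most $Q^{2n_1n_2}\le Q^{n_1^2+n_2^2}$. Thus the Boltzmann
weight decays faster than any Gaussian in the occupation numbers $n_c$.
In a finite box, $M=\max_c\langle\exp(n_c^2)\rangle$ is therefore
finite, and $Z$ may be differentiated twice under the integral.

Now fix all particles outside a cell $c$. Let $\tilde c$ run over the
cells that interact with $c$, and define
\begin{equation}
m=\sum_{\tilde c}n_{\tilde c},\qquad
E_c=\exp\Big(\frac1{2\nu}\sum_{\tilde c}n_{\tilde c}^2\Big).
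\end{equation}
Apart from the pairs inside $c$, at most $n_c(1+m)$ factors involve a
particle of $c$. With $K=1+2\nu^2\ln^2Q$ we have
\begin{equation}
-(K-1)n_c^2+2n_cm\ln Q\le\frac{m^2}{2\nu^2}\le\ln E_c .
\end{equation}
Together with Eq.~(\ref{eq:super}), this gives
\begin{equation}
\int d\Gamma_c\,e^{n_c^2}\,Q^{2n_c(1+m)}e^{-\beta U_c}\le CE_c ,
\label{eq:cell}
\end{equation}
since the remaining integral of $(Q^2e^B)^{n_c}$ is finite.

Let $z_c$ be the integral over $\Gamma_c$ of the product of all
$q_\alpha^2$ that involve $c$. By Eq.~(\ref{eq:cell}), $z_c\le CE_c$.
For an open cell the empty configuration gives $z_c\ge1$, so that
Eq.~(\ref{eq:cell}) also implies
$\langle\exp(n_c^2)\rangle\le C\langle E_c\rangle$. H\"older's
inequality yields $\langle E_c^2\rangle\le M$. Since $n_c=1$ in the
other cells, $M\le\max(e,C\sqrt M)$, and we conclude that
\begin{equation}
\langle E_c^2\rangle\le M\le C .
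\label{eq:M}
\end{equation}
The argument is unchanged if any set of cells is deleted, together with
all factors that involve their particles.

Let $Z_c$ and $\langle\cdot\rangle_c$ refer to the system without the
cell $c$. Then $Z/Z_c=\langle z_c\rangle_c\le C$. For a singly occupied
cell, (iii) gives $z_c\ge Q^{-2(1+m)}/C$. Jensen's inequality and
Eq.~(\ref{eq:M}) then bound $\langle z_c\rangle_c$ from below. For both
types of cell, therefore,
\begin{equation}
|\ln Z-\ln Z_c|\le C .
\label{eq:delete}
\end{equation}
In an average of $q_\alpha^{-2}$, the factor $\alpha$ is omitted from
the weight, and the bound (\ref{eq:cell}) still applies. Summing over
the factors that involve $c$, except for the pairs inside $c$, and
using $n_c\le\exp(n_c^2)$ and $1+m\le CE_c$, we find
\begin{equation}
\Big\langle\sum_{\alpha}q_\alpha^{-2}\Big\rangle
\le C\,\frac{Z_c}{Z}\,\langle(1+m)E_c\rangle_c\le C .
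\label{eq:cavity}
\end{equation}

Differentiation of Eq.~(\ref{eq:Z}) gives
\begin{equation}
F'=\langle\Phi\rangle,\qquad
F''=\langle U''\rangle-\beta\,{\rm Var}(\Phi).
\label{eq:derivs}
\end{equation}
Configurations of zero weight do not contribute to these derivatives.
Indeed, $\prod_\alpha q_\alpha$ is non-negative, so its derivative
vanishes wherever the product itself does. Furthermore,
\begin{equation}
\beta\Phi=-2\sum_\alpha\frac{q_\alpha q_\alpha'}{q_\alpha^2},\quad
\beta U''=2\sum_\alpha
\frac{(q_\alpha')^2-q_\alpha q_\alpha''}{q_\alpha^2}.
\end{equation}
By (ii), the numerators are bounded by $C/\ell$ and $C/\ell^2$,
respectively. By (i), they vanish except for factors that involve one
of at most $C\ell L_y$ cells. Equation~(\ref{eq:cavity}) now leads to
\begin{equation}
|F'|\le CL_y,\qquad
F''\le\langle U''\rangle\le\kappa L_y/\ell .
\label{eq:curv}
\end{equation}
This defines $\kappa$. Note that $\langle U''\rangle$ is itself an
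observable of the ramp.

\subsection{$\gamma$ from a narrow edge}
\label{sec_narrow}

At fixed $L_y$ and $L_z$ the box is a one-dimensional system, which can
be treated with a transfer operator \cite{vanhove50}. We group the
cells, according to the $x$ coordinates of their centers, into blocks
whose length is a multiple of $\delta$ and at least $r_0$. Only
adjacent blocks interact. Where $\lambda$ has the constant value $j=0$
or 1, successive blocks are lattice translates of each other.

Let $\omega$ denote the contents of a block. Let $W_j(\omega)$ be the
product of the $q_\alpha^2$ within it, and $W_j(\omega,\tilde\omega)$
the product of those that connect it to the next block. On the set
where $W_j(\omega)>0$, define
\begin{equation}
{\sf T}_j(\omega,\tilde\omega)=W_j(\omega)^{1/2}\,
W_j(\omega,\tilde\omega)\,W_j(\tilde\omega)^{1/2}.
\end{equation}
This kernel is bounded by Eq.~(\ref{eq:super}), and the measure of a
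block is finite. Hence ${\sf T}_j$ is a Hilbert-Schmidt operator, and
by (ii) its kernel is positive almost everywhere. Jentzsch's theorem
\cite{schaefer74} states that such an operator has a simple eigenvalue
$\Lambda_j>0$ that exceeds all others in modulus, with positive right
and left eigenfunctions $\psi_j$ and $\chi_j$. With the normalization
$\langle\chi_j|\psi_j\rangle=1$, the powers $({\sf T}_j/\Lambda_j)^n$
converge exponentially in norm to $|\psi_j\rangle\langle\chi_j|$.

Take $0\le X\le2\delta$, and choose a fixed group of blocks that
contains the ramp at $X$ with a margin $r_0$. We integrate over its
contents and include the square roots of the weights of the two
adjoining blocks. This defines a kernel ${\sf D}(X)$, which is bounded
together with its first two derivatives. It is positive, as one sees by
emptying the open cells and placing the other particles in the balls of
(iii).

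A segment of bounded length around $X_0$ defines a kernel ${\sf D}_0$
in the same way. This segment also absorbs the part of $L_x$ that is
not a whole number of blocks. Up to translation it has finitely many
shapes, with $X_0$ in a compact interval. Thus ${\sf D}_0$ is uniformly
bounded, and $\langle\chi_0|{\sf D}_0|\psi_1\rangle$ is bounded away
from zero.

We now have
\begin{equation}
Z={\rm Tr}\big[{\sf D}_0\,{\sf T}_1^{\,n_1}\,{\sf D}(X)\,
{\sf T}_0^{\,n_0}\big],
\end{equation}
where $n_0$ and $n_1$ grow at least linearly with $R$. We insert the
limits of the powers in $Z$ and in $Z'$. The eigenvalues and the matrix
element of ${\sf D}_0$ cancel in $Z'/Z$, which leaves
\begin{align}
\gamma_{\rm EF}&=f(X)+O(e^{-R/\xi}),\label{eq:limit}\\
f(X)&=-\frac{k_BT}{2L_y}\frac{d}{dX}
\ln\langle\chi_1|{\sf D}(X)|\psi_0\rangle .\nonumber
\end{align}
Because of Eq.~(\ref{eq:curv}), the estimate also holds for small $R$
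after an increase of the prefactor.

A shift of both edges by $\delta$ is equivalent to a lattice
translation and leaves $\gamma_{\rm EF}$ unchanged. Since $f$ does not
depend on $X_0$, it follows that $f(X+\delta)=f(X)$, and
Eq.~(\ref{eq:limit}) extends to all $X$. On the other hand, the strip
grows from nothing to the whole box as $X$ increases by $L_x$. Hence
\begin{equation}
\gamma_{\rm TI}=\frac1{L_x}\int_{X_0}^{X_0+L_x}\gamma_{\rm EF}\,dX .
\end{equation}
Inserting Eq.~(\ref{eq:limit}), we see that the limit $\gamma$ exists
and that, for every $X$,
\begin{equation}
\gamma=\frac1\delta\int_0^\delta f(X\pm t)\,dt .
\label{eq:mean}
\end{equation}

The bound on $F''$ in Eq.~(\ref{eq:curv}) is independent of $R$.
Integrating it and letting $R\to\infty$ gives, for $t\ge0$,
\begin{equation}
f(X+t)-\frac{\kappa t}{2\ell}\le f(X)\le
f(X-t)+\frac{\kappa t}{2\ell}.
\end{equation}
The average over $0\le t\le\delta$ yields
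$|f(X)-\gamma|\le\kappa\delta/(4\ell)$, which proves
Eq.~(\ref{eq:main}).

Equations~(\ref{eq:limit}) and (\ref{eq:mean}) also show that
\begin{equation}
F(X+\delta)-F(X)=2\delta L_y\gamma+O(e^{-R/\xi}).
\end{equation}
With Eq.~(\ref{eq:delta}) and Zwanzig's expression \cite{zwanzig54} for
the left-hand side, this is Eq.~(\ref{eq:exact}). Finally, the integral
of $F''$ over one period is $O(e^{-R/\xi})$. By Eq.~(\ref{eq:derivs}),
the period averages of $\beta\,{\rm Var}(\Phi)$ and
$\langle U''\rangle$ then agree to this order, and Eq.~(\ref{eq:var})
follows from Eq.~(\ref{eq:curv}).

\subsection{$\gamma$ from a wide edge}
\label{sec_wide}

To prove Eq.~(\ref{eq:wide}) we may assume that $\ell$ is large, since
$\gamma_{\rm EF}$ and $\gamma_{\rm TI}$ are bounded by
Eq.~(\ref{eq:curv}). We say that the box is severed at $x$ if all cells
whose centers lie within $r_0$ of the plane at $x$ are deleted. This
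decouples the two sides. By Eq.~(\ref{eq:delete}), it changes $F$ by at
most $\Delta=CL_yL_z$. All severing positions and the lengths $h$ below
are multiples of $\delta$.

Let $G_j(h)$ be the free energy of a piece of length $h$ that is
severed at both ends and has the constant value $\lambda=j$. Severing
it once more shows that
\begin{equation}
|G_j(h_1+h_2)-G_j(h_1)-G_j(h_2)|\le\Delta .
\end{equation}
Thus $G_j+\Delta$ is subadditive and $G_j-\Delta$ is superadditive. By
Fekete's lemma, $G_j(h)/h$ has a limit $\varphi_j$, and
$|G_j(h)-h\varphi_j|\le\Delta$. Since also
$|F_j-G_j(L_x)|\le\Delta$, we obtain
\begin{equation}
|G_j(h)-hF_j/L_x|\le3\Delta\qquad(h\le L_x).
\label{eq:piece}
\end{equation}

Now let $h\le L_x/8$. Each region of constant $\lambda$ has a length of
at least $L_x/4$. We can therefore choose $x_1$ in the region with
$\lambda=1$, and $x_2$ and $x_2+h$ in the following region with
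$\lambda=0$, all farther than $r_0$ from the ramps. We sever the system
with the edge at $X$ at the positions $x_1$, $x_2$ and $x_2+h$. We
sever the system with the edge at $X+h$ at $x_1$, $x_1+h$ and $x_2+h$.

The two pieces that contain the displaced edge are lattice translates
of each other, and the two pieces that contain the other edge are
identical. The remaining pieces have the free energies $G_0(h)$ and
$G_1(h)$. The same construction compares $X-h$ with $X$. With
Eq.~(\ref{eq:piece}) we thus find
\begin{equation}
|F(X\pm h)-F(X)\mp2hL_y\gamma_{\rm TI}|\le12\Delta .
\end{equation}
Taylor's theorem and Eq.~(\ref{eq:curv}) give
\begin{equation}
F(X\pm h)-F(X)\le\pm2hL_y\gamma_{\rm EF}
+\frac{\kappa L_yh^2}{2\ell}.
\end{equation}
Using both signs, we arrive at
\begin{equation}
|\gamma_{\rm EF}-\gamma_{\rm TI}|\le
\frac{CL_z}{h}+\frac{\kappa h}{4\ell}.
\end{equation}
Any multiple $h$ of $\delta$ between $\sqrt{\ell L_z}/4$ and
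$\sqrt{\ell L_z}/2$ satisfies $h\le L_x/8$ and yields
Eq.~(\ref{eq:wide}).

\section{Results}
\label{sec_res}

We now apply these relations to the systems of Ref.~\cite{bh13}. We
begin with the flat wall, where two solvable cases show the roles of
the tilt and of elasticity, and then turn to the structured wall and
the contact angle.

\subsection{Flat wall}

For the liquid one can use rectangular cells and a planar cut. The
model is then invariant under all lateral translations, $f(X)$ is
constant, and only the exponential term remains in
Eq.~(\ref{eq:main}).

For the (111) face of the fcc crystal, the lattice in (iv) is spanned
by two vectors ${\bf a}_1$ and ${\bf a}_2$ of length $d$ at an angle of
$60^\circ$. At the coexistence density $1.0044\,\sigma^{-3}$ for
$k_BT=\epsilon$ \cite{bh13}, one has $d=1.121\,\sigma$ and
$a=1.088\,\sigma^2$. The side $L_y=15.69\,\sigma$ used in
Ref.~\cite{bh13} corresponds to $14\,{\bf a}_1$, and hence to
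$\delta=0.97\,\sigma$.

A tilted edge is obtained from any vector $i{\bf a}_1+j{\bf a}_2$ with
coprime $i$ and $j$. The lattice vector
$(i+2j){\bf a}_1-(2i+j){\bf a}_2$ is perpendicular to it, so the box
remains rectangular and the crystal unstrained. For $(i,j)=(9,7)$ we
find
\begin{equation}
L_y=\sqrt{193}\,d=15.57\,\sigma,\qquad\delta=0.070\,\sigma,
\end{equation}
and $L_x$ can be any multiple of $26.97\,\sigma$. At almost the same
$L_y$, the first term in Eq.~(\ref{eq:main}) is reduced by a factor of
about 14.

The actual gain can be much larger. Consider a static fcc lattice with
nearest-neighbor bonds of energy $-\epsilon$ at the minimum of the
potential, and a wall that is out of range of the particles. All pair
forces vanish, so the PA method gives zero. Since three bonds per
surface cell cross the cut, however, $\gamma=3\epsilon/(2a)$.

We multiply these bonds by $1-\lambda$, and take
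$\dot S=30t^2(1-t)^2$ and $\ell=n\delta$ with an integer $n$. The bonds
form three families. The midpoints of family $i$ lie on rows of spacing
$\delta$, displaced from $X$ by $s_i\delta$ with $0\le s_i<1$. Each row
holds $\delta L_y/a$ bonds, and Eq.~(\ref{eq:phi}) becomes
\begin{align}
\frac{\gamma_{\rm EF}}{\gamma}
&=\frac1{3n}\sum_{i=1}^3\sum_{k=0}^{n-1}
\dot S\!\left(\frac{k+s_i}{n}\right)\nonumber\\
&=1+\frac1{3n^4}\sum_{i=1}^3\left[30s_i^2(1-s_i)^2-1\right].
\label{eq:static}
\end{align}
The second line is the Euler-Maclaurin formula, which is exact for a
polynomial. The relative error is at most $(\delta/\ell)^4$.

For the aligned box with $\ell=0.97\,\sigma$ we have $n=1$. Two of the
$s_i$ are equal, and the third differs from them by $1/2$. As $X$
varies, $\gamma_{\rm EF}$ then takes both the values $5\gamma/8$ and
$5\gamma/4$, however large the box is made. For the tilted box with
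$\ell=0.98\,\sigma$ we have $n=14$, and the relative error is below
$3\times10^{-5}$ for every $X$.

In a crystal that is free to deform, the two edges also interact
through their strain fields. In linear response this effect cancels at
$w=L_x/2$. Suppose that $F$ is a polynomial of second degree in the
profile $\lambda(x)$. This is the case for a harmonic crystal on which
the wall and the cut act through forces proportional to the values of
$\lambda$ at the lattice sites. An average over a common shift of both
edges makes the quadratic term diagonal in the Fourier coefficients
$\hat\lambda_k$,
\begin{equation}
\bar F(w)=F_0+I\hat\lambda_0+\sum_kJ_k|\hat\lambda_k|^2,
\end{equation}
where $k$ is a multiple of $2\pi/L_x$, and $I$ and $J_k$ do not depend
on $w$.

According to Eq.~(\ref{eq:profile}), $\hat\lambda_0=w/L_x$ and
$|\hat\lambda_k|^2\propto\sin^2(kw/2)$ for $k\ne0$. The terms with
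$k\ne0$ vanish at $w=L_x$ and are stationary at $w=L_x/2$. Therefore
\begin{equation}
L_x\,\frac{d\bar F}{dw}\bigg|_{w=L_x/2}=I+J_0=F_1-F_0 .
\end{equation}
At half coverage, the shift average of $\gamma_{\rm EF}$ thus equals
$\gamma_{\rm TI}$ in a box of any size, whatever the range of the
elastic interaction. By (iv), the shift only has to cover one period
$\delta$. For the anharmonic crystal this suggests the choice
$w=L_x/2$, but it is not an additional error bound.

\subsection{Structured wall}

For a structured wall, $v$ is the potential of the fixed wall
particles. The path (\ref{eq:path}) leads from the bulk directly to
this wall, so the intermediate flat wall of Refs.~\cite{bh12,bh13} is
optional.

For the liquid, the cells are adapted to the wall, and $a$ is the area
of the surface unit cell of the wall. For the crystal, (iv) refers to
the translations that the wall and the crystal have in common. If their
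lattices coincide, the box given above can be used unchanged. For a
rational ratio of the lattice constants, $a$ is the area of the
coincidence cell. The constant $\kappa$ does not depend on $a$, since
the size of this cell did not enter Sec.~\ref{sec_bounds}. In
Eq.~(\ref{eq:main}), a larger coincidence cell is thus compensated by a
proportionally larger ramp area $\ell L_y$.

The derivation also does not require that $\lambda=0$ be the bulk. If
the two ends of the path are walls with different interaction
strengths, or with different commensurate lattice constants,
$\gamma_{\rm EF}$ gives the difference of their interfacial free
energies with the same error bounds.

\subsection{Contact angle}

The cleaving path for $\gamma_{\rm cl}$ \cite{broughton86,davidchack03}
can be formulated in the same way. One starts from two periodic boxes
at coexistence with the same tiling, one with singly occupied and one
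with open cells. The cleaving potentials are one-body factors. The pair
factors across the cut of each box are switched off, and those between
the two boxes are switched on, by interpolations like
Eq.~(\ref{eq:path}). The cleaving potentials are then removed.

Properties (i)--(iv) hold for this path, and $\gamma_{\rm TI}$ is the
work per unit area of forming two interfaces between the singly
occupied crystal and the liquid. All results of Sec.~\ref{sec_calc}
therefore apply. With equal $L_y$ for the three interfaces and equal
$z_0$ for both phases, Eq.~(\ref{eq:young}) leads to the estimate
\begin{equation}
\cos\theta_{\rm EF}=
\frac{\langle\Phi\rangle_{\rm wl}-\langle\Phi\rangle_{\rm wc}}
{\langle\Phi\rangle_{\rm cl}} .
\label{eq:angle}
\end{equation}
Let $\eta$ be the largest of the three errors in Eq.~(\ref{eq:main}) or
(\ref{eq:wide}). Subtracting Eq.~(\ref{eq:young}) gives
\begin{equation}
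|\cos\theta_{\rm EF}-\cos\theta_{\rm c}|\le
(2+|\cos\theta_{\rm c}|)\,
\frac{2L_y\eta}{|\langle\Phi\rangle_{\rm cl}|}.
\end{equation}

\section{Conclusion}
\label{sec_conc}

We have shown that the interfacial free energy of a LJ crystal or
liquid at a flat or structured wall can be obtained from one
equilibrium state. It is half the mean force per unit length on the
edge of a partially inserted wall. The mechanical route, which in
Ref.~\cite{bh13} was available only for the liquid, thereby extends to
$\gamma_{\rm wc}$, $\gamma_{\rm cl}$ and the contact angle. No
quadrature over intermediate states, switching trajectory or reference
value is needed. There is no conflict with the Shuttleworth relation,
because moving the edge changes the number of surface cells while the
lattice stays the same.

The bounds compare the edge force with an exact TI in the same
ensemble. Any effect of finite $L_y$ and $L_z$, of the occupancy
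constraint, or of capillary freezing close to coexistence is shared
with that TI and is not estimated here. We have not evaluated the
constants for a particular state point, and the values implied by the
proofs would be very conservative. The results also concern equilibrium
averages and do not bound the time needed to sample them. Whether the
EF method is faster than TI at a given statistical error therefore
remains to be tested by simulation.

\end{document}
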